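\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\AAA{\mathbb{A}}
\newcommand\KK{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\GG{\mathcal{G}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bE{\mathbf{E}}
\newcommand\e{\eta}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Cox{Cox}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\cone{cone}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

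\begin{document}

\title[Universal torsors that are complete intersections]
{Rational surfaces whose universal torsors\\ are complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine all smooth projective rational surfaces whose Cox rings are
  complete intersections, in any characteristic and with no assumption on the
  anticanonical class. They are compactifications of the affine plane that are
  characterized by an end curve condition on the boundary.

  In particular, we construct all smooth projective rational surfaces whose Cox
  rings have exactly one relation, and we write down that relation. Among
  generalized del Pezzo surfaces, exactly nine types have Cox rings that are
  complete intersections with more than one relation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The universal torsors of Colliot-Th\'el\`ene and Sansuc \cite{CTS} turn
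questions about rational points on a rational surface $X$ into questions about
a variety of higher dimension with simpler equations. Since Salberger's work
\cite{Sal}, they have been a main tool for Manin's conjecture. If the Cox ring
$\Cox(X)$ is finitely generated, a universal torsor is an open subset of
$\Spec\Cox(X)$, so its equations are the relations in $\Cox(X)$. Toric surfaces
have no relations \cite{Cox}. The next simplest cases are hypersurfaces and,
more generally, complete intersections.

After the first examples by Hassett and Tschinkel \cite{HT}, Derenthal
\cite[Theorem~2]{Der} classified the generalized del Pezzo surfaces (smooth
projective surfaces with $-K_X$ nef and big) in characteristic $0$ whose Cox
rings have exactly one relation. There are $30$ types. Cox rings are also known
for rational surfaces with a $\Gm$-action \cite{HS} and for blow-ups of $\PP^2$
in collinear points \cite{Ott}, where they are complete intersections. They
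have been computed for smooth rational surfaces of Picard rank at most $6$ and
Gorenstein log del Pezzo surfaces of Picard rank $1$ \cite{HKL}, and for
minimal desingularizations of cubic surfaces \cite{DHHKL}. For $-K_X$ nef, the
possible degrees of generators are described in \cite{AP}.

Each of these results starts from a given class of surfaces. In this article,
we start from the condition on the Cox ring and find all smooth projective
rational surfaces that satisfy it.

\medskip

We work over an algebraically closed field $\KK$ of arbitrary characteristic. A
\emph{surface} is a smooth projective rational surface, and a \emph{curve} is
reduced and irreducible. We write $\rho(X)$ for the rank of $\Pic(X)$, and
$\e_C\in\Cox(X)$ for a section defining a curve $C$. We say that $\Cox(X)$ is a
\emph{complete intersection} if it has a presentation with a finite number $n$
of homogeneous generators and $n-\rho(X)-2$ homogeneous relations. This does
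not depend on the choice of generators. The \emph{number of relations} of
$\Cox(X)$ refers to a minimal presentation.

\begin{definition}\label{def:boundary}
  Let $\sigma$ be a section and $f$ a fiber of a ruling of a Hirzebruch surface
  $\FF$. Let $\pi:X\to\FF$ be a birational morphism that is an isomorphism over
  $\FF\setminus(\sigma\cup f)\cong\AAA^2$. We call the reduced divisor
  $\Delta=\pi^{-1}(\sigma\cup f)$ a \emph{boundary} on $X$.

  An \emph{end} of $\Delta$ is a component that meets exactly one other
  component. An \emph{end curve} at a component $B$ of $\Delta$ is a curve
  $C\not\subset\Delta$ with $C\cdot\Delta=C\cdot B=1$. The boundary is
  \emph{good} if there is an end curve at each of its ends.
\end{definition}

\begin{theorem}\label{thm:main}
  The Cox ring of a surface $X\not\cong\PP^2$ is a complete intersection if and
  only if $X$ has a good boundary.

  If $\Delta$ is a good boundary with $e$ ends, then $\Cox(X)$ is generated by
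  the sections of the components of $\Delta$ and of one end curve at each end,
  subject to the $e-2$ relations \eqref{eq:splice}. This presentation is
  minimal if $\Delta$ has the least number of ends among the good boundaries on
  $X$.
\end{theorem}

Thus every surface whose Cox ring is a complete intersection contains $\AAA^2$
as an open subset.

For hypersurfaces, the classification takes the following form. Let
$Z\not\cong\PP^2$ be a toric surface with an invariant chart $\Spec\KK[x,y]$
and an invariant curve $B$ such that $\ord_B(x)=-a$ and $\ord_B(y)=-b$ with
$a,b\ge0$. Let $C\subset Z$ be the closure of the zero set of
\begin{equation}\label{eq:g}
  g=x^b+y^a+\sum_{ai+bj<ab}c_{ij}x^iy^j\in\KK[x,y].
\end{equation}
It is a curve that meets $B$ transversally in one point. Blow up this point.
Then, any finite number of times, blow up the intersection point of two
consecutive members of the chain formed by $B$, the exceptional curves and $C$.
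We say that the resulting surface $X$ is \emph{of trinomial type}. For a
monomial $u$ in $x,y,g$, we put
\begin{equation*}
  [u]=\prod_D\e_D^{\,\ord_D(u)-\min\{\ord_D(x^b),\,\ord_D(y^a)\}},
\end{equation*}
where $D\subset X$ runs through the exceptional curves and the strict
transforms of $C$ and of the invariant curves of $Z$.

\begin{theorem}\label{thm:hypersurface}
  The Cox ring of a surface has exactly one relation if and only if the surface
  is of trinomial type and not toric. In this case, it is generated by the
  suitably normalized sections $\e_D$, with the relation
  \begin{equation}\label{eq:hypersurface}
    [g]=[x^b]+[y^a]+\sum_{ai+bj<ab}c_{ij}[x^iy^j].
  \end{equation}
  Replacing all $c_{ij}$ by $0$ gives a surface with a non-trivial $\Gm$-action
  whose Cox ring has generators and a relation of the same degrees.
\end{theorem}

Finally, we return to generalized del Pezzo surfaces. Two of them have the same
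\emph{type} if some isometry of their Picard lattices matches the classes of
their negative curves. As in \cite{Der}, we label a type by the degree
$d=K_X^2$, the Dynkin diagram of the $(-2)$-curves and the number of
$(-1)$-curves.

\begin{theorem}\label{thm:delpezzo}
  The Cox ring of a generalized del Pezzo surface of degree $d$ is a complete
  intersection with at least two relations if and only if the surface has one
  of the following types, each with exactly $d+4$ curves of self-intersection
  $-1$:
  \begin{itemize}
  \item degree $4$: types $2\bA_1$, $\bA_2$;
  \item degree $3$: types $2\bA_2$, $\bA_3+\bA_1$;
  \item degree $2$: types $2\bA_3$, $\bD_4+2\bA_1$, $\bA_4+\bA_2$;
  \item degree $1$: types $2\bD_4$, $\bD_5+\bA_3$.
  \end{itemize}
  In each case, there are $14-d$ generators and exactly two relations.
\end{theorem}

Table~\ref{tab:overview} combines this with the counts in \cite{Der}. In
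characteristic $0$ and degree $d\ge3$, Theorem~\ref{thm:delpezzo} can also be
read off from the computations in \cite{HKL} and \cite{DHHKL}. Our proof does
not use them.

\begin{table}[ht]
  \centering
  \begin{tabular}{ccccc}
    \hline
    degree & toric & $1$ relation & $2$ relations & not a complete intersection\\
    \hline
    $\ge7$ & 6 & -- & -- & --\\
    6 & 4 & 2 & -- & --\\
    5 & 2 & 4 & -- & 1\\
    4 & 3 & 7 & 2 & 4\\
    3 & 1 & 7 & 2 & 11\\
    2 & -- & 7 & 3 & 36\\
    1 & -- & 3 & 2 & 69\\
    \hline
    total & 16 & 30 & 9 & 121\\
    \hline
  \end{tabular}
  \smallskip
  \caption{Types of generalized del Pezzo surfaces in characteristic $0$}
  \label{tab:overview}
\end{table}

The end curve condition and the shape of the relations \eqref{eq:splice} are
borrowed from the theory of splice type singularities of Neumann and Wahl
\cite{NW05}, \cite{NW10}, where the tree of curves is the exceptional divisor of
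a resolution. Our end curves are closures of plane curves with one place at
infinity. Finite generation of Cox rings for various surfaces associated with
such curves, or with valuations at infinity, is proved in \cite{Mon},
\cite{GM}, \cite{GMMP}. These works are closest to the ``if'' part of
Theorem~\ref{thm:main}. The main point of the present article is the ``only
if'' part.

In Section~\ref{sec:construction}, we study how Cox rings behave under
blow-ups, and we compute the Cox ring of a surface with a good boundary. In
Section~\ref{sec:classification}, we prove the three theorems. The argument is
an induction on the Picard rank. If $\Cox(\Bl_qY)$ is a complete intersection,
then so are $\Cox(Y)$ and its quotient by the ideal of $q$. For suitable points
$q$ on a good boundary of $Y$, this forces the ideal to have two generators.
The Hodge index theorem then shows that $q$ lies on an end curve, possibly
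after a change of boundary. Points outside the boundary are treated by changing
the order of the blow-ups.

\section{Construction}\label{sec:construction}

\subsection{Cox rings and blow-ups}\label{sec:blowups}

Let $Y$ be a surface; see \cite{ADHL} for background on
$\Cox(Y)=\bigoplus_{D\in\Pic(Y)}H^0(Y,D)$. This ring is a domain, the elements
$\e_C$ are prime, and every homogeneous element is a constant times a product
of them. If sections $\e_C$ generate $\Cox(Y)$, then every curve of negative
self-intersection occurs among the curves $C$. An ample class gives a positive
grading, so homogeneous regular sequences may be permuted.

For $q\in Y$, let $I_q$ be the prime ideal generated by the homogeneous
elements vanishing at $q$. The graded pieces of $\Cox(Y)/I_q$ have dimension at
most $1$, and they are non-zero in very ample degrees. Hence, if $\Cox(Y)$ is
finitely generated,
\begin{equation}\label{eq:dimensions}
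  \dim\Cox(Y)=\rho(Y)+2,\qquad \dim\Cox(Y)/I_q=\rho(Y).
\end{equation}

Let $X=\Bl_qY$, with exceptional curve $E$, and let $t=\e_E$. Let $I_q^{(m)}$
be spanned by the homogeneous elements vanishing to order at least $m$ at $q$.
Then
\begin{equation}\label{eq:rees}
  \Cox(X)=\bigoplus_{m\in\ZZ}I_q^{(m)}t^{-m}\subset\Cox(Y)[t^{\pm1}].
\end{equation}
This description and the next lemma are well known; compare
\cite[Section~5]{HKL}.

\begin{lemma}\label{lem:blowup}
  Suppose that $I_q=(\e_A,\e_B)$ for two curves $A,B$ on $Y$. Then
  $A\cdot B=1$, and
  \begin{equation*}
    \Cox(X)=\Cox(Y)[t,u,v]/(tu-\e_A,\ tv-\e_B),
  \end{equation*}
  where $u,v$ are the sections of the strict transforms of $A,B$.
\end{lemma}

\begin{proof}
  The elements of $I_q$ of a very ample degree cut out the reduced point $q$.
  Hence $A$ and $B$ meet only in $q$, and their local equations are local
  parameters there. If a homogeneous element $\sum_ic_i\e_A^i\e_B^{j-i}$
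  vanishes to order greater than $j$ at $q$, then all $c_i$ lie in $I_q$. By
  induction, $I_q^{(m)}=I_q^m$. By \eqref{eq:rees}, the ring on the right
  therefore surjects onto $\Cox(X)$. The map becomes an isomorphism after
  inverting $t$. Finally, $t,\,tu-\e_A,\,tv-\e_B$ is a homogeneous regular
  sequence in $\Cox(Y)[t,u,v]$, so $t$ is not a zero divisor modulo the other
  two elements.
\end{proof}

\begin{lemma}\label{lem:blowdown}
  If $\Cox(X)$ is a complete intersection, then so are $\Cox(Y)$ and
  $\Cox(Y)/I_q$.
\end{lemma}

\begin{proof}
  Choose generators of the form $\e_C$ for $\Cox(X)$; one of them is $t$. By
  \eqref{eq:rees}, we have $\Cox(Y)=\Cox(X)/(t-1)$. Setting $t=1$ lowers the
  number of generators and the dimension by one, which gives the first claim.

  Similarly, setting $t=0$ gives a regular sequence defining $G=\Cox(X)/(t)$.
  We grade $G$ by the intersection number with $E$. The remaining variables
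  have non-negative degrees, and $G_0=\Cox(Y)/I_q$ by \eqref{eq:rees}. So $G_0$
  is presented by the variables and relations of degree $0$. These relations
  are part of a homogeneous regular sequence, and hence form a regular
  sequence.
\end{proof}

\begin{lemma}\label{lem:two}
  Let $\GG$ be a finite set of curves whose sections generate $\Cox(Y)$.
  Suppose that $B\in\GG$ meets exactly two other members $A_1,A_2$ of $\GG$, in
  distinct points and with $A_i\cdot B=1$. If $q\in B$ and $\Cox(Y)/I_q$ is a
  complete intersection, then $I_q=(\e_B,\e_C)$ for some curve $C$.
\end{lemma}

\begin{proof}
  We grade $G=\Cox(Y)/(\e_B)\subset\bigoplus_DH^0(B,D|_B)$ by the intersection
  number with $B$. It is generated over $G_0$ by the images $u,v$ of
  $\e_{A_1},\e_{A_2}$. A non-zero $\Pic(Y)$-homogeneous element of $G_0$
  vanishes nowhere on $B$. Comparing orders of vanishing at $A_1\cap B$, we see
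  that $G=G_0[u,v]$ is a polynomial ring over $G_0$. In particular,
  $\dim G_0=\rho(Y)-1$. We also see that $\bar I=I_q/(\e_B)$ satisfies
  $\bar I\cap G_0=0$.

  Write $G_0=P/J$ for a graded polynomial ring $P$, and $G/\bar I=P[u,v]/J'$.
  Let $\mu$ denote the minimal number of homogeneous generators of an ideal.
  The degree $0$ part of $J'$ is $J$, and $J'/JP[u,v]=\bar I$ lies in positive
  degrees. Hence $\mu(J')=\mu(J)+\mu(\bar I)$. By assumption and
  \eqref{eq:dimensions}, we have $\mu(J')=\dim P+2-\rho(Y)$, while
  $\mu(J)\ge\dim P+1-\rho(Y)$. So the non-zero prime ideal $\bar I$ is
  principal. Lift a homogeneous generator to $\Cox(Y)$, and let $\e_C$ be a
  prime factor of the lift that vanishes at $q$. Then $\e_C$ also generates
  $\bar I$.
\end{proof}

We call a union of curves \emph{positive} if it supports a divisor of positive
self-intersection. By the Hodge index theorem, any two positive unions meet,
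and a non-zero class that is orthogonal to all components of a positive union
has negative self-intersection. In particular, no part of a fiber of a
fibration is positive.

\begin{lemma}\label{lem:positive}
  Suppose that $\Cox(Y)$ is finitely generated and $I_q=(\e_B,\e_C)$. Let
  $\Gamma$ be a connected union of curves with $q\notin\Gamma$ that meets both
  $B$ and $C$. Then $\Gamma$ is positive.
\end{lemma}

\begin{proof}
  Suppose not. If the intersection form on $\Gamma$ is negative definite, choose
  an ample $H$ and the $\QQ$-divisor $D$ supported on $\Gamma$ for which $N=H+D$
  is orthogonal to all components of $\Gamma$. Otherwise, let $N=D$ span the
  kernel of this form. In both cases, we may assume that all components of
  $\Gamma$ have positive coefficients in $D$, so $N$ is nef. For sufficiently
  divisible $m>0$, there is a section $s_0$ of $mN$ that vanishes on $\Gamma$
  but not at $q$.

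  Fix $p\in\Gamma$. The degrees of the generators of $\Cox(Y)$ that do not
  vanish at $p$ span a rational polyhedral cone. It contains all ample classes,
  and hence $N$. So we may assume that $mN$ also has a section $s_1$ with
  $s_1(p)\ne0$. For a suitable $\lambda\in\KK$, the section
  $s=s_1+\lambda s_0$ vanishes at $q$ but not at $p$. Write
  $s=\e_Bs'+\e_Cs''$ with homogeneous $s',s''$.

  Since $B\not\subset\Gamma$, the degree $mN-B$ of $s'$ is non-positive on all
  components of $\Gamma$ and negative on one of them. As $\Gamma$ is connected,
  $s'$ vanishes on $\Gamma$. The same holds for $s''$. This contradicts
  $s(p)\ne0$.
\end{proof}

\subsection{Good boundaries}\label{sec:boundaries}

A boundary $\Delta$ on $X$ is a tree of smooth rational curves with normal
crossings. Its complement is affine, so it meets every curve on $X$. Its
components form a basis of $\Pic(X)$. We denote the dual basis with respect to
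the intersection form by $(B^*)_{B\subset\Delta}$. The end curves at $B$ are the
curves of class $B^*$ that are not contained in $\Delta$. We write $\Delta-B$
for the union of the components other than $B$, and
$\e_\Delta=\prod_{B\subset\Delta}\e_B$.

A point of $\Delta$ is \emph{admissible} if it lies on two components of
$\Delta$ or on an end curve.

\begin{lemma}\label{lem:admissible}
  Let $\Delta$ be a boundary on $Y$, and let $q\in\Delta$. The preimage of
  $\Delta$ on $\Bl_qY$ is a good boundary if and only if $\Delta$ is good and
  $q$ is admissible.
\end{lemma}

\begin{proof}
  If $q$ lies on two components, the blow-up changes neither the ends nor the
  end curves at them. Suppose that $q$ lies on only one component $B$. The ends
  of the preimage are the exceptional curve $E$ and the ends of $\Delta$ other
  than $B$. The end curves at $E$ are the strict transforms of the end curves
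  at $B$ through $q$. The end curves at the other ends are unchanged.
\end{proof}

\begin{lemma}\label{lem:sign}
  If $B,B'$ are adjacent components of a boundary, then
  $(B^*)^2\,(B'^*)^2\ge0$.
\end{lemma}

\begin{proof}
  Let $(a,a',c)=((B^*)^2,(B'^*)^2,B^*\cdot B'^*)$. We show that $aa'=c(c-1)$.
  On $\FF$, this holds because $\sigma^*=f$, so $a=0$ and $c=1$. Under a
  blow-up with exceptional curve $E$, the old dual classes are pulled back. If
  the center lies only on $B$, then $E^*=B^*-E$, and the pair $B,E$ has the
  triple $(a,a-1,a)$. If the center is $B\cap B'$, then $E^*=B^*+B'^*-E$, and
  the pair $B,E$ has the triple $(a,a+a'+2c-1,a+c)$; similarly for $B',E$. The
  identity is preserved in both cases.
\end{proof}

The class $B^*$ has degree $1$ on $B$ and degree $0$ on all other components.
Since $\Delta$ is connected and meets every curve, a section
$s\in H^0(X,B^*)$ has the following two properties.
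\begin{enumerate}
\item[(S1)] If $s$ vanishes on $B$, then it is divisible by $\e_\Delta$.
\item[(S2)] If $s|_B\ne0$ and the zero of $s|_B$ is a smooth point of $\Delta$,
  then $s$ defines an end curve at $B$.
\end{enumerate}
We call $B$ \emph{mobile} if the restriction $H^0(X,B^*)\to H^0(B,\OO(1))$ is
surjective. By (S2), all points of a mobile component $B$ are admissible, $B^*$
is nef, and $(B^*)^2\ge0$.

\subsection{Generators and relations}\label{sec:relations}

A \emph{frame} for a good boundary $\Delta$ is a set $\GG$ that consists of the
components of $\Delta$ and finitely many end curves meeting $\Delta$ in distinct
points, with at least one at each end. We regard $\GG$ as a tree by attaching
each end curve, as a leaf, to the component of $\Delta$ that it meets.
Intersections between end curves are ignored. Each edge of $\GG$ corresponds to
a point of $\Delta$ that lies on exactly two members of $\GG$.

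A \emph{node} is a vertex of valence at least $3$. The \emph{branches} at a
vertex are the connected components of its complement in $\GG$. A frame is
\emph{minimal} if no leaf is attached to a node, that is, if it has exactly one
end curve at each end and no others. The nodes of a minimal frame are the
components of $\Delta$ that meet at least three others. We call them the
\emph{nodes of $\Delta$}.

Consider a monomial $M$ of degree $B^*$ in the $\e_C$, $C\in\GG$, that is not
divisible by $\e_B$. Intersecting its divisor with $B$ shows that exactly one
neighbor of $B$ occurs in $M$, with exponent $1$. If a component $B'\ne B$ of
$\Delta$ does not occur in $M$, then neither does any neighbor of $B'$, because
$B^*\cdot B'=0$. Therefore:
\begin{enumerate}
\item[(M)] $M$ involves only members of one branch at $B$. It involves all
  components of $\Delta$ in this branch, and it is linear in the neighbor of
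  $B$ in this branch.
\end{enumerate}

\begin{prop}\label{prop:presentation}
  Let $\GG$ be a frame for a good boundary $\Delta$ on $X$.
  \begin{enumerate}
  \item\label{it:presentation} The sections $\e_C$, $C\in\GG$, generate
    $\Cox(X)$. For each node $B$, of valence $\delta$, there are monomials
    $M_{B,1},\dots,M_{B,\delta}$ of degree $B^*$, one in the variables of each
    branch at $B$. The ideal of relations is generated by homogeneous
    polynomials
    \begin{equation}\label{eq:splice}
      M_{B,i}+\alpha_{B,i}M_{B,1}+\beta_{B,i}M_{B,2}+\e_\Delta h_{B,i},
    \end{equation}
    where $B$ runs through the nodes, $3\le i\le\delta$,
    $\alpha_{B,i},\beta_{B,i}\in\KK^\times$, and $h_{B,i}$ is a polynomial.
  \item\label{it:edge} If $q$ corresponds to an edge $\{A,A'\}$ of $\GG$, then
    $I_q=(\e_A,\e_{A'})$.
  \item\label{it:mobile} Every node of $\GG$ is mobile.
  \item\label{it:toric} If $\GG$ has no node, then $X$ is toric, and $\GG$ is the
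    set of its invariant curves.
  \end{enumerate}
\end{prop}

\begin{proof}
  We first deduce \eqref{it:edge} and \eqref{it:mobile} from
  \eqref{it:presentation}. The restrictions $M_{B,i}|_B\in H^0(B,\OO(1))$ vanish
  at distinct points, so they are pairwise linearly independent. This gives
  \eqref{it:mobile}. It also shows that, modulo $\e_\Delta$, the polynomials
  \eqref{eq:splice} at $B$ correspond to a basis of the linear relations between
  these restrictions.

  To prove \eqref{it:edge}, we orient $\GG$ away from the edge $\{A,A'\}$ and
  compute modulo $(\e_A,\e_{A'})$. Then $\e_\Delta$ vanishes. By (M), so does
  the monomial at each node whose branch points towards the edge. The relations
  at the node then say that its remaining monomials agree up to non-zero
  constant factors.

  For a vertex $W$, let $R_W$ be the ring defined by the variables strictly
  beyond $W$ and these binomial relations at $W$ and beyond. Then
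  $\Cox(X)/(\e_A,\e_{A'})=R_A\otimes_\KK R_{A'}$. No monomial is zero in $R_W$,
  since its image in $\Cox(X)/I_q$ is non-zero. We show that $R_W$ is a domain,
  starting with $R_W=\KK$ for a leaf. Let $W_1,\dots,W_r$ be the successors of
  $W$. If $r=1$, then $R_W=R_{W_1}[\e_{W_1}]$. If $r\ge2$, the monomials at $W$
  have the form $\e_{W_i}M_i'$ with $M_i'\in R_{W_i}$. Then $R_W$ is the tensor
  product of the domains $R_{W_i}[\e_{W_i}]$ over $\KK[s]$, where $s$ maps to a
  non-zero constant times $\e_{W_i}M_i'$. The factors are flat over $\KK[s]$, so
  $s$ is not a zero divisor in $R_W$. Furthermore,
  \begin{equation*}
    R_W[s^{-1}]=\bigl(R_{W_1}[1/M_1']\otimes_\KK\dots\otimes_\KK
    R_{W_r}[1/M_r']\bigr)[s^{\pm1}]
  \end{equation*}
  is a domain, and hence so is $R_W$. Therefore, $(\e_A,\e_{A'})$ is a prime
  ideal of height $2$ contained in $I_q$. It equals $I_q$ by
  \eqref{eq:dimensions}.

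  We prove \eqref{it:presentation} and \eqref{it:toric} by induction on
  $\#\GG$. There are three cases.

  Suppose that a leaf $C$ is attached to a node $B$. Then
  $\GG'=\GG\setminus\{C\}$ is a frame, so $\e_C$ is a polynomial in the sections
  of $\GG'$. If $B$ is a node of $\GG'$, we already have $M_{B,1},M_{B,2}$.
  Otherwise, $B$ has two neighbors in $\GG'$, and $\e_C$ vanishes at neither of
  their intersection points with $B$. By (M), monomials from both branches
  occur in $\e_C$; we choose $M_{B,1},M_{B,2}$ among them. For suitable
  $\alpha,\beta\in\KK^\times$, the section
  $\e_C+\alpha M_{B,1}+\beta M_{B,2}$ vanishes on $B$. By (S1), we obtain a
  relation of the form \eqref{eq:splice}, with new monomial $\e_C$, that
  expresses $\e_C$ in terms of $\GG'$. We add it to the relations for $\GG'$.

  Suppose that $\GG$ is minimal and $\pi$ is an isomorphism. Then $\GG$ consists
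  of two fibers and two disjoint sections. These are the invariant curves for a
  toric structure on $\FF$, whose Cox ring is the polynomial ring in their
  sections.

  Finally, suppose that $\GG$ is minimal and $\pi$ factors through a blow-up
  $X=\Bl_qY\to Y$ with exceptional curve $E$. Then $E$ has valence $2$ in $\GG$.
  The images of the other members of $\GG$ form a frame on $Y$, and $q$
  corresponds to one of its edges $\{A,A'\}$. By induction, \eqref{it:edge} and
  Lemma~\ref{lem:blowup}, a presentation of $\Cox(X)$ is obtained by
  substituting $\e_E\e_A$ for $\e_A$ and $\e_E\e_{A'}$ for $\e_{A'}$. This
  preserves the form \eqref{eq:splice}. If $\GG$ has no node, then $Y$ is toric
  and $q$ is a fixed point.
\end{proof}

In a tree with $e$ leaves, the sum of $\delta-2$ over all nodes is $e-2$. Hence
this presentation has $\rho(X)+e$ generators and $e-2$ relations, and $\Cox(X)$
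is a complete intersection.

\subsection{Fibrations and toric surfaces}\label{sec:combs}

A surface may have several good boundaries. We now describe the examples of
this that we need.

A \emph{comb} is a surface with a $\PP^1$-fibration and two disjoint sections
$S_+,S_-$ such that every singular fiber is a chain, with one extreme component
meeting $S_+$ and the other one meeting $S_-$. For a fiber $\Phi$, let
$\Phi^\pm$ be the component meeting $S_\pm$. For any fiber $\Phi$, smooth or
singular, we define
\begin{equation*}
  \Delta^\pm(\Phi)=S_\pm\cup\Phi\cup
  \bigcup_{\Psi\ne\Phi\text{ singular}}(\Psi-\Psi^\mp).
\end{equation*}
A singular fiber of a $\PP^1$-fibration can be contracted onto any of its
components of multiplicity $1$. Contracting $\Phi$ onto $\Phi^+$ and each $\Psi$
onto $\Psi^-$ shows that $\Delta^+(\Phi)$ is a boundary. It is good, because
$S_-$, the curves $\Psi^-$ and the smooth fibers other than $\Phi$ are end
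curves. By symmetry, $\Delta^-(\Phi)$ is a good boundary too.

\begin{lemma}\label{lem:pencil}
  Let $B$ be a mobile component of a good boundary $\Delta$ on $X$, with
  $(B^*)^2=0$. Then $B^*$ is the fiber class of a fibration $X\to\PP^1$ with
  section $B$, and one connected component $\Phi$ of $\Delta-B$ is the support
  of a fiber. We call the other connected components the \emph{arms} at $B$.
  \begin{enumerate}
  \item\label{it:arm} An arm $A$ contains no node of $\Delta$. It supports a
    divisor $E_A$ with $E_A^2=-1$ and $E_A\cdot B=1$.
  \item\label{it:comb} If $\Phi$ contains no node of $\Delta$, then $X$ is a comb
    with $S_+=B$ and $\Delta=\Delta^+(\Phi)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Two different end curves at $B$ are disjoint, and they span a pencil that
  defines the fibration. The connected components of $\Delta-B$ lie in fibers.
  These fibers are distinct, as they meet $B$ in distinct points. If we write
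  $B^*$ as a combination of the components of $\Delta$, the coefficient of $B$
  is $(B^*)^2=0$. By Zariski's lemma, this combination is a sum of multiples of
  fibers, which gives $\Phi$. We use the same letter for the fiber.

  The union $B\cup\Phi$ is positive. Hence $(B'^*)^2<0$ for every component $B'$
  of an arm, and $B'$ is not a node by
  Proposition~\ref{prop:presentation}\eqref{it:mobile}. So an arm $A$ is a chain
  $A_1,\dots,A_r$, where $A_1$ meets $B$ and $A_r$ is an end. Fix a minimal
  frame $\GG$. Its end curve $C$ at $A_r$ is disjoint from $\Phi$, so it lies in
  the same fiber as $A$. All components of reducible fibers are negative curves
  and hence lie in $\GG$. Therefore, $A\cup C$ is a whole fiber, and all
  reducible fibers other than $\Phi$ have this form.

  Write this fiber as $m_1A_1+\dots+m_rA_r+m_{r+1}C$, where $m_1=1$. In the basis
  given by $\Delta$, the class $m_{r+1}C=\Phi-\sum_{i\le r}m_iA_i$ has
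  coefficient $-1$ at $A_1$. Hence $m_{r+1}=1$. With $m_0=0$, we have
  $m_{i-1}+m_{i+1}=-A_i^2\,m_i$ for $1\le i\le r$. If $A_i^2\le-2$ for all $i$,
  the $m_i$ would be strictly increasing. So some $A_i$ is a $(-1)$-curve. After
  contracting it, the fiber is again a chain whose first and last components
  have multiplicity $1$. Continuing in this way, we contract $A$ to a smooth
  point of the image of $B$. Let $E_A$ be the total transform of the curve
  contracted last. This proves \eqref{it:arm}.

  In the situation of \eqref{it:comb}, $\Phi$ is a chain attached to $B$ at one
  extreme component, and $\GG$ has an end curve $S$ at the other one. The class
  $K_X+\sum_{D\in\GG}D$ has degree $\delta-2$ on a component of $\Delta$ of
  valence $\delta$ in $\GG$. Hence it is a multiple of $B^*$. Intersecting it
  with $B^*$ gives $K_X\cdot B^*+1+S\cdot B^*=0$. Here $S\cdot B^*\ge1$, and
  $K_X\cdot B^*\ge-2$ by adjunction. So we have a $\PP^1$-fibration, and $S$ is
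  a section. It is disjoint from $B$ and from the arms, and we take $S_-=S$.
\end{proof}

\begin{remark}\label{rem:normal}
  Let $\Delta=\pi^{-1}(\sigma\cup f)$ be a good boundary. The strict transform
  $S$ of $\sigma$ is mobile, and $S^*=\pi^*f$. So Lemma~\ref{lem:pencil} applies
  to $S$, with $\Phi=\pi^{-1}(f)$. By contracting $\Phi$ onto its component
  meeting $S$, we may choose $\pi$ to be an isomorphism over $\sigma\cap f$. We
  then call $\pi$ \emph{normalized}.

  If $\pi$ is normalized and $\sigma^2>0$, then $\Phi$ contains no node of
  $\Delta$, so $X$ is a comb. Indeed, for $B\subset\Phi$, the class $B^*$ is
  orthogonal to $\pi^*\sigma$, which implies $(B^*)^2<0$.
\end{remark}

For an invariant curve $D$ on a toric surface, let $w_D$ be the primitive
generator of its ray. Every curve $C$ satisfies
\begin{equation}\label{eq:balance}
  \sum_D(C\cdot D)\,w_D=0.
\end{equation}

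\begin{lemma}\label{lem:toric}
  Let $B,D_1,D_2$ be invariant curves on a toric surface $Y\not\cong\PP^2$ such
  that $D_1,D_2$ are adjacent and $-w_B\in\cone(w_{D_1},w_{D_2})$. Then the
  invariant curves other than $D_1,D_2$ form a good boundary $\Delta$, and all
  points of $B$ are admissible for it.
\end{lemma}

\begin{proof}
  We may assume that $w_{D_1}=(1,0)$, $w_{D_2}=(0,1)$ and $w_B=-(a,b)$. We claim
  that $(-1,0)$ or $(0,-1)$ spans a ray. Otherwise, $a,b>0$, and $(-1,0)$ lies
  between adjacent ray generators $(-p',r')$ and $(-p,-r)$ with $p,r,r'\ge1$ and
  $p'\ge0$. Smoothness means that $p'r+pr'=1$. So, counterclockwise, $(0,1)$ is
  followed by $(-1,-r)$. By symmetry, $(1,0)$ is preceded by some $(-s,-1)$ with
  $s\ge1$. The order of the rays gives $r\le b/a\le1/s$. Hence $r=s=1$ and
  $Y\cong\PP^2$, a contradiction.

  Say that $(-1,0)$ spans a ray. The projection to the second coordinate makes
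  $Y$ a comb with $S_-=D_1$. Then $\Delta=\Delta^+(\Phi)$, where $\Phi$ is the
  invariant fiber not containing $D_2$. The closure of an orbit
  $\{(x_0s^a,y_0s^b)\mid s\in\KK^\times\}$ with $x_0y_0\ne0$ is an end curve at
  $B$, and these curves pass through all points of $B$ except the two fixed
  points. Each fixed point lies on a second component of $\Delta$ or on one of
  the end curves $D_1,D_2$.
\end{proof}

\section{Classification}\label{sec:classification}

\subsection{Complete intersections}\label{sec:ci}

By Lemma~\ref{lem:admissible}, blowing up an admissible point preserves a good
boundary. We show that any other blow-up whose Cox ring is a complete
intersection also has a good boundary.

\begin{lemma}\label{lem:structure}
  Let $\Delta$ be a good boundary on $Y$, and let $q$ be a point on a component
  $B$ of $\Delta$ that is not admissible. Suppose that $\Cox(\Bl_qY)$ is a
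  complete intersection. Then $I_q=(\e_B,\e_C)$ for a curve
  $C\not\subset\Delta$ that meets $\Delta-B$. Furthermore, one of the following
  holds.
  \begin{enumerate}
  \item $\Delta$ is a chain.
  \item $Y$ is a comb with $\Delta=\Delta^+(\Phi)$, and there are at least two
    singular fibers other than $\Phi$. The curve $B$ lies in a fiber, and $q$
    lies neither on $S_\pm$ nor on another component of this fiber.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The component $B$ is not mobile, so it has valence $2$ in a minimal frame.
  Lemmas~\ref{lem:blowdown} and~\ref{lem:two} give $C$, with $C\cdot B=1$ by
  Lemma~\ref{lem:blowup}. As $q$ is not admissible, $C$ is neither a component
  of $\Delta$ nor an end curve. So it meets a component $W\ne B$. Let $\Gamma$
  be the path in $\Delta$ from $B$ to $W$, with $B$ removed. It is positive by
  Lemma~\ref{lem:positive}. Hence $(B'^*)^2<0$ for all components
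  $B'\not\subset\Gamma$ of $\Delta$.

  Let $N$ be a node of $\Delta$. Since $(N^*)^2\ge0$, it lies on $\Gamma$. It
  also has a neighbor outside $\Gamma$, so $(N^*)^2=0$ by Lemma~\ref{lem:sign}.
  Thus Lemma~\ref{lem:pencil} applies to $N$, and there are at least two arms at
  $N$.

  Suppose that there are two nodes $N_1\ne N_2$. Arms contain no nodes. So $N_2$
  and its arms lie in the fiber of class $N_1^*$ that is supported on $\Delta$,
  and vice versa. In particular, $c=N_1^*\cdot N_2^*\ge1$. As the path $\Gamma$
  contains both nodes, there is an arm $A_i$ at $N_i$ that has no component in
  common with $\Gamma$. The class $D_i=N_i^*-E_{A_i}$ is orthogonal to all
  components of $\Delta$ outside $A_i$. We have $D_i^2=-1$ and
  $D_1\cdot D_2=c$. Therefore,
  \begin{equation*}
    (D_1+D_2)^2=2c-2\ge0,\qquad (D_1+D_2)\cdot N_1^*=c\ne0.
  \end{equation*}
  This is impossible, because $D_1+D_2$ is orthogonal to all components of the
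  positive union $\Gamma$.

  Hence $\Delta$ has at most one node. If it has one, we apply
  Lemma~\ref{lem:pencil}\eqref{it:comb} to it. The assertions about $B$ and $q$
  hold because $S_+$ is mobile, while $S_-$ and the components of singular
  fibers outside $\Delta$ are end curves.
\end{proof}

\begin{lemma}\label{lem:comb}
  Let $\Phi$ be a fiber of a comb $Y$ that has at least two singular fibers
  other than $\Phi$. Let $q$ lie on exactly one component $B$ of $\Phi$, and not
  on $S_\pm$. If $I_q=(\e_B,\e_C)$, then $C$ is an end curve for
  $\Delta^+(\Phi)$ or for $\Delta^-(\Phi)$.
\end{lemma}

\begin{proof}
  The curve $C$ is different from $S_\pm$ and is not contained in a fiber. By
  Lemma~\ref{lem:positive}, it does not meet $\Phi-B$. Let $\Gamma^\pm$ be the
  union of $S_\pm$ and the components of $\Phi$ strictly between $B$ and
  $S_\pm$. If $C$ meets a component $W$ of a singular fiber $\Psi\ne\Phi$, let
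  $\Gamma^\pm(W)$ be the union of $\Gamma^\pm$ and the chain in $\Psi$ from
  $\Psi^\pm$ to $W$. Both unions $\Gamma^\pm(W)$ are positive by
  Lemma~\ref{lem:positive}.

  Suppose that $C$ meets $W_1\subset\Psi_1$ and $W_2\subset\Psi_2$, where
  $\Psi_1,\Psi_2\ne\Phi$ are distinct singular fibers. Then $\Gamma^+(W_1)$ and
  $\Gamma^-(W_2)$ must meet, so
  \begin{equation*}
    W_1=\Psi_1^-\quad\text{or}\quad W_2=\Psi_2^+.
  \end{equation*}
  If $C$ meets some $W_1\ne\Psi_1^-$, it therefore meets no component of any
  other $\Psi_2$ except $\Psi_2^+$. Since $\Psi_2^+\ne\Psi_2^-$, exchanging the
  two fibers shows that the same holds for $\Psi_1$. After exchanging the signs
  if necessary, we may thus assume that $\Psi^-$ is the only component of $\Psi$
  met by $C$, for every singular fiber $\Psi\ne\Phi$.

  The union $\Gamma^+$ is disjoint from $\Gamma^-(\Psi^-)$, so it is not
  positive. By Lemma~\ref{lem:positive}, $C$ does not meet $S_+$. Hence
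  $C\cdot\Delta^+(\Phi)=C\cdot B=1$.
\end{proof}

\begin{prop}\label{prop:on_boundary}
  Let $\Delta$ be a good boundary on $Y$, and let $q\in\Delta$. If
  $\Cox(\Bl_qY)$ is a complete intersection, then $\Bl_qY$ has a good boundary.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:admissible}, it is enough to find a good boundary on $Y$ on
  which $q$ is an admissible point. We may assume that $\Delta$ does not have
  this property, and apply Lemma~\ref{lem:structure}.

  If $\Delta$ is a chain, then $Y$ is toric and $B$ is invariant, by
  Proposition~\ref{prop:presentation}\eqref{it:toric}. We apply
  Lemma~\ref{lem:toric} to a maximal cone containing $-w_B$.

  Otherwise, $Y$ is a comb. Let $\Psi$ be the fiber through $q$. If there are at
  least two singular fibers other than $\Psi$, we apply Lemma~\ref{lem:comb}. If
  not, $\Delta^+(\Psi)$ is a good boundary through $q$ that is a chain, and we
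  use it in place of $\Delta$.
\end{proof}

\begin{prop}\label{prop:off_boundary}
  Let $\Delta$ be a good boundary on $Y$, and let $q\notin\Delta$. If
  $\Cox(\Bl_qY)$ is a complete intersection, then $\Bl_qY$ has a good boundary.
\end{prop}

\begin{proof}
  Let $\pi:Y\to\FF$ be normalized. If $\sigma^2>0$, then $Y$ is a comb by
  Remark~\ref{rem:normal}, and Proposition~\ref{prop:on_boundary} applies to
  $\Delta^+(\Psi)$ for the fiber $\Psi$ through $q$. So we assume that
  $\sigma^2\le0$.

  We factor $\pi$ as $Y=Y_m\to\dots\to Y_0=\FF$, where $Y_{i+1}=\Bl_{p_i}Y_i$.
  By Lemma~\ref{lem:admissible}, the image $\Delta_i\subset Y_i$ of $\Delta$ is a
  good boundary, and $p_i$ is admissible for it. Let $X_i=\Bl_qY_i$, with
  exceptional curve $E$. We identify $\Delta_i$ with its preimage on $X_i$. Then
  $X_{i+1}=\Bl_{p_i}X_i$, and all $\Cox(X_i)$ are complete intersections by
  Lemma~\ref{lem:blowdown}. We prove the following by induction on $i$.
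  \begin{enumerate}
  \item[$(*)$] There is a good boundary $\Theta=\Delta_i\cup L$ on $X_i$, where
    $L\not\subset\Delta_i$ is an end of $\Theta$, and $E$ is an end curve at
    $L$.
  \end{enumerate}

  For $i=0$, let $L$ be the strict transform of the fiber through $q$.
  Contracting $L$ shows that $\Theta$ is a boundary. Its ends are $L$ and $f$.
  Since $\sigma^2\le0$, there is a section through $q$ that is disjoint from
  $\sigma$. Its strict transform is an end curve at $f$.

  Assume $(*)$ for some $i<m$, and let $p=p_i$. If $p$ is admissible for
  $\Theta$, then the preimage of $\Theta$ satisfies $(*)$ for $i+1$. So we assume
  that $p$ is not admissible for $\Theta$. It is enough to find another boundary
  as in $(*)$ for which $p$ is admissible. Let $B\subset\Delta_i$ be the
  component through $p$. We apply Lemma~\ref{lem:structure} to $\Theta$ and $p$,
  and obtain $I_p=(\e_B,\e_C)$ in $\Cox(X_i)$.

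  Choose a minimal frame for $\Theta$ that contains $E$. The images of its
  members other than $E$ form a frame for $\Delta_i$ on $Y_i$, and $B$ is its
  only member through $p$. As $p$ is admissible for $\Delta_i$, we can add an end
  curve through $p$, which makes $B$ a node. So $B$ is a mobile component of
  $\Delta_i$. Its dual class with respect to $\Delta_i$ is therefore nef, which
  shows that $\Delta_i-B$ is not positive. By Lemma~\ref{lem:positive}, $C$ does
  not meet $\Delta_i-B$. Hence
  \begin{equation}\label{eq:BL}
    \text{the components of $\Theta$ that meet $C$ are exactly $B$ and $L$.}
  \end{equation}

  Suppose first that $\Theta$ is a chain. Then $X_i$ is toric. Its invariant
  curves form a cycle $\Delta_i,L,E,L'$, where $L'$ is the second end curve in
  our frame. Since $E^2=-1$, we have $w_E=w_L+w_{L'}$. By \eqref{eq:balance} and
  \eqref{eq:BL}, the vector $-w_B$ lies in $\cone(w_L,w_E)$ or in
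  $\cone(w_E,w_{L'})$. In the second case, $p$ would be admissible for $\Theta$
  by Lemma~\ref{lem:toric}. So we are in the first case, and the same lemma
  shows that $\Delta_i\cup L'$ is the required boundary.

  Suppose now that $X_i$ is a comb with $\Theta=\Delta^+(\Phi)$ and at least two
  singular fibers $\Psi_1,\Psi_2\ne\Phi$. If $B\subset\Phi$, then $C$ is an end
  curve for $\Delta^-(\Phi)$ by Lemma~\ref{lem:comb}. Then $C$ meets the
  components $\Psi_1^+$ and $\Psi_2^+$ of $\Theta$, contrary to \eqref{eq:BL}. So
  $B$ lies in a singular fiber $\Psi\ne\Phi$. Since $C$ meets every fiber,
  \eqref{eq:BL} gives $L\subset\Phi$. As $L$ is an end, $L=\Phi^-$. The end
  curves $E$ and $S_-$ at $L$ have the same class and $E^2<0$, so $E=S_-$.
  Therefore,
  \begin{equation*}
    \Delta^+(\Psi)=\Delta_i\cup\Psi^-
  \end{equation*}
  is a boundary as in $(*)$. By Lemma~\ref{lem:positive}, $C$ does not meet
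  $\Psi-B$. Hence $C$ is an end curve for this boundary, and $p$ is admissible
  for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $X$ has a good boundary, Proposition~\ref{prop:presentation} gives the
  presentation and shows that $\Cox(X)$ is a complete intersection.

  We prove the converse by induction on $\rho(X)$. On a Hirzebruch surface, a
  fiber and a section of minimal self-intersection form a good boundary. If
  $\rho(X)\ge3$, then $X=\Bl_qY$ with $Y\not\cong\PP^2$. By
  Lemma~\ref{lem:blowdown} and induction, $Y$ has a good boundary. By
  Propositions~\ref{prop:on_boundary} and~\ref{prop:off_boundary}, so does $X$.

  Finally, suppose that the presentation given by a minimal frame for $\Delta$
  is not minimal. The relations form a regular sequence, so one of them must
  have a linear term. Hence $M_{B,i}=\e_{B'}$ for a node $B$ and an adjacent
  component $B'$ of $\Delta$. Then $B'$ has class $B^*$, and
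  $(B^*)^2=B^*\cdot B'=0$. So $B'$ is the fiber $\Phi$ of
  Lemma~\ref{lem:pencil}, and $X$ is a comb with $\Delta=\Delta^+(B')$ and
  $e-1\ge2$ singular fibers. For a singular fiber $\Psi$, the good boundary
  $\Delta^+(\Psi)$ has only $e-1$ ends.
\end{proof}

\subsection{Hypersurfaces}\label{sec:hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}]
  Let $Z$, $B$ and $x,y$ be as in the introduction, so that $w_B=-(a,b)$. By
  Lemma~\ref{lem:toric} and its proof, the complement $\Delta$ of the chart is a
  good boundary, and $x^b+y^a=0$ defines an end curve at $B$. Hence
  $H^0(Z,B^*)$ is spanned by the monomials $x^iy^j$ with $i,j\ge0$ and
  \begin{equation*}
    iu_1+ju_2\ge\min\{bu_1,au_2\}\qquad
    \text{for all $(u_1,u_2)=w_D$ with $D\subset\Delta$.}
  \end{equation*}
  The right-hand sides are non-positive. So these inequalities hold on the
  convex hull of $(0,0)$, $(b,0)$, $(0,a)$. They fail for all other $i,j\ge0$:
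  take $D=B$ and, if $a=0$ or $b=0$, also a ray with $u_1<0$ or $u_2<0$,
  respectively.

  Among these monomials, only $x^b$ and $y^a$ have non-zero restrictions to $B$,
  and these restrictions vanish at the two fixed points. By (S2), the end curves
  at $B$ that avoid the fixed points of $B$ are given by the linear combinations
  in which both $x^b$ and $y^a$ occur. Up to a constant factor and the torus
  action, these are the polynomials \eqref{eq:g}.

  So $C$ and the invariant curves of $Z$ form a frame with three leaves. A
  surface $X$ of trinomial type is obtained by successively blowing up points
  corresponding to edges. Hence it also has a frame with three leaves. On $Z$,
  the only relation expresses $\e_C$ as the homogenization of $g$. By
  Proposition~\ref{prop:presentation}\eqref{it:edge} and
  Lemma~\ref{lem:blowup}, its pullback \eqref{eq:hypersurface} is the only
  relation on $X$. If this presentation is not minimal, then $\Cox(X)$ is a
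  polynomial ring. In that case, $X$ has a good boundary with two ends by
  Theorem~\ref{thm:main}, so $X$ is toric.

  Conversely, suppose that $\Cox(X)$ has exactly one relation. Then $X$ is not
  toric, and it has a good boundary with three ends by Theorem~\ref{thm:main}. A
  minimal frame has three leaves and one node $B$. As long as the frame is
  minimal, we contract a curve of valence $2$, as in the last case of the proof
  of Proposition~\ref{prop:presentation}. At the latest on $\FF$, we reach a
  surface $Z$ on which a leaf $C$ is attached to $B$. The frame without $C$ has
  no node. So $Z$ is toric, and the other two leaves are the axes of an
  invariant chart $\Spec\KK[x,y]$. Applying \eqref{eq:balance} to $C$ gives
  $w_B=-(a,b)$ with $a,b\ge0$. By the above, $C$ has an equation \eqref{eq:g}.
  We recover $X$ by blowing up points corresponding to edges. The blow-ups that
  do not lie over $B\cap C$ are toric and may be performed first. Hence $X$ is
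  of trinomial type.

  The degrees in \eqref{eq:hypersurface} do not depend on the $c_{ij}$. Neither
  does the minimality of the presentation, because the terms in the sum are
  divisible by $\e_\Delta$. If all $c_{ij}$ vanish, then $C$ and all centers of
  the blow-ups are invariant under $(x,y)\mapsto(s^ax,s^by)$.
\end{proof}

\begin{example}
  Let $Z$ have the ray generators $(1,0)$, $(0,1)$, $(-1,-1)$, $(-2,-3)$,
  $(-1,-2)$, $(0,-1)$, and let $(a,b)=(2,3)$. Blowing up the point at infinity
  of the cubic curve $C$ and of its strict transforms $m=1,\dots,5$ times gives
  the generalized del Pezzo surfaces of degree $6-m$ and types $\bA_4$, $\bD_5$,
  $\bE_6$, $\bE_7$, $\bE_8$ from \cite{Der}. The Cox ring continues to have one
  relation for all larger $m$.
\end{example}

\subsection{Generalized del Pezzo surfaces}\label{sec:delpezzo}

All curves on a generalized del Pezzo surface have self-intersection at least
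$-2$. Building a singular fiber of a $\PP^1$-fibration by blow-ups, we may
therefore never blow up a point on a $(-2)$-curve. This leaves two
possibilities:
\begin{enumerate}
\item[(I)] a chain $(-1,-2,\dots,-2,-1)$ with $r+1\ge2$ components;
\item[(II)] the chain $(-2,-1,-2)$, or a fiber obtained from it by repeatedly
  blowing up a point that lies only on its $(-1)$-curve.
\end{enumerate}
In case (II), the dual graph has at most three leaves, and the components of
multiplicity $1$ are among them. It is a chain only for $(-2,-1,-2)$.

\begin{proof}[Proof of Theorem~\ref{thm:delpezzo}]
  Suppose that $\Cox(X)$ is a complete intersection with at least two relations.
  Let $\Delta$ be a good boundary with the least number $e\ge4$ of ends. Let
  $\pi$ be normalized, and let $S$ and $\Phi$ be as in Remark~\ref{rem:normal}.

  \medskip\noindent\textbf{First family.} Suppose that $\Phi$ contains no node.
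  Then $X$ is a comb. It has $e$ singular fibers, since $\Phi$ is singular by the
  minimality of $e$. Two disjoint sections of a Hirzebruch surface have opposite
  self-intersection numbers. Hence $-(S_+^2+S_-^2)$ is a sum over the singular
  fibers, where a fiber (I) contributes $r$ and a fiber $(-2,-1,-2)$ contributes
  $1$. This sum is at most $4$. So $e=4$ and $S_\pm^2=-2$, and each singular
  fiber is $(-1,-1)$ or $(-2,-1,-2)$. If $j$ fibers are of the second kind, then
  $d=4-j$. For $j=0,1,2,3$, we obtain the types
  \begin{equation*}
    2\bA_1,\qquad 2\bA_2,\qquad 2\bA_3,\qquad 2\bD_4.
  \end{equation*}

  \medskip\noindent\textbf{Second family.} Suppose that $\Phi$ contains a node.
  By Remark~\ref{rem:normal}, $\sigma^2\le0$. By the list of fibers, $\Phi$
  contains exactly two ends of $\Delta$, so there are $e-2\ge2$ arms at $S$.
  Then
  \begin{equation*}
    -2\le S^2\le\sigma^2-(e-2)
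  \end{equation*}
  gives $e=4$ and $\sigma^2=0$, and each arm lowers the self-intersection of
  $\sigma$ by exactly $1$. So the two fibers containing the arms are $(-1,-1)$
  or $(-2,-1,-2)$. Now $\FF=\PP^1\times\PP^1$, and Lemma~\ref{lem:pencil} also
  applies to the strict transform $S'$ of $f$. Its arms contain no nodes, so
  $S'$ is the node in $\Phi$. The same argument therefore applies to the second
  ruling.

  Thus $X$ is obtained from $\PP^1\times\PP^1$ by blowing up each of the four
  lines $x=0$, $x=1$, $y=0$, $y=1$ once or twice at its point at infinity.
  Suppose that $i$ of the first two lines and $j$ of the last two lines are
  blown up twice, where we may assume that $i\ge j$. Then $d=4-i-j$. The
  $(-2)$-curves are $S$, $S'$, the lines that are blown up twice, and the first
  exceptional curves over these lines. For
  $(i,j)=(0,0),(1,0),(2,0),(1,1),(2,1)$, we obtain the types
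  \begin{equation*}
    \bA_2,\qquad \bA_3+\bA_1,\qquad \bD_4+2\bA_1,\qquad \bA_4+\bA_2,\qquad
    \bD_5+\bA_3.
  \end{equation*}

  \medskip In both families, a minimal frame consists of $14-d$ smooth rational
  curves. Of these, $d+4$ are $(-1)$-curves and the others are $(-2)$-curves.
  Their sections generate the Cox ring, so there are no other negative curves,
  and $-K_X$ is nef. Hence all nine constructions give generalized del Pezzo
  surfaces of the stated types. No generator can be omitted, so there are
  exactly two relations.

  It remains to consider an arbitrary surface $X'$ of the same type as one of
  these surfaces $X$. The negative curves on $X'$ that correspond to the
  components of $\Delta$ have the same intersection numbers as on $X$. So they
  form a tree with normal crossings, which can be contracted in the same way to
  a fiber and a section of a Hirzebruch surface. They form a good boundary,
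  with the remaining four negative curves as end curves. Hence $\Cox(X')$ also
  has $14-d$ generators and two relations.
\end{proof}

\begin{remark}
  The relations can be read off from the fibers. Write the sections of the four
  fibers $(-1,-1)$ or $(-2,-1,-2)$ as $M_k=u_kv_kw_k^2$ for $k=1,\dots,4$, where
  $w_k$ is replaced by $1$ for a fiber $(-1,-1)$. In the first family, as in
  \cite{HS}, the relations are
  \begin{equation*}
    M_1+M_2+M_3,\qquad \lambda M_1+M_2+M_4,
  \end{equation*}
  with $\lambda\in\KK\setminus\{0,1\}$. In the second family, let
  $u_1,\dots,u_4$ be the sections of the four lines, in the order above. After
  rescaling, the relations are
  \begin{equation*}
    M_1+M_2+\e_{S'}v_3w_3v_4w_4,\qquad M_3+M_4+\e_Sv_1w_1v_2w_2.
  \end{equation*}
\end{remark}

\end{document}
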